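\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[prop]{Notation}
\numberwithin{equation}{section}

\begin{document}
\title[Segev's theorem on uniquely $2$-divisible groups]{A short proof of Segev's theorem on uniquely $2$-divisible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of Segev's theorem that a uniquely $2$-divisible group is solvable if some automorphism of order $2$ fixes only finitely many of its elements. The only result quoted is the Feit--Thompson theorem.
\end{abstract}

\maketitle

\section{Introduction}
A group $U$ is {\it uniquely $2$-divisible} if the squaring map $U\to U$ is bijective. An automorphism $\nu$ of $U$ is {\it involutory} if it has order $2$, and {\it almost regular} if its group of fixed points $C_U(\nu)$ is finite. In this note we give a short proof of the following result, whose last assertion is the main theorem of Segev's paper \cite{Se}.

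\begin{thm}\label{thm main}
Let $\nu$ be an almost regular involutory automorphism of a uniquely $2$-divisible group $U$. Then $U$ has a normal subgroup of finite odd index which is nilpotent of class at most $2$. Consequently $U$ is solvable.
\end{thm}

\noindent
Segev's interest came from the root groups of special Moufang sets. His proof constructs an infinite abelian subgroup inverted by $\nu$, analyzes the centralizers of its subgroups of finite index, and uses Schur's theorem to show that $[U,\nu]'$ is periodic. It then appeals to Shunkov's theorem \cite{Sh} that a periodic group with an almost regular involution is virtually solvable.

The work closest to ours goes through the FC-center, that is, the subgroup of elements with finitely many conjugates. This approach is due to Belyaev \cite{B}. Sozutov \cite{So} proved, for a class of groups which includes $U\rtimes\langle\nu\rangle$, that the FC-center has finite index and finite derived subgroup, and that there is a nilpotent subgroup of class at most $2$ and finite index. Thus the first assertion of Theorem \ref{thm main} is also known. (We rely on the account of Hempel and Palac\'in \cite[\S2]{HP} for the argument of \cite{B}, and on the published abstract for the results of \cite{So}.)

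Our proof runs as follows. Put $C:=C_U(\nu)$. Since $C$ is finite, we can pass to a subgroup of finite index and assume that {\it $C$ lies in every subgroup of finite index}. Taking one square root shows that $(g^{-1})^\nu\in CgC$ for all $g\in U$. It follows that every conjugate of a coset $Cx$ meets the finite set $CxC$ (Lemma \ref{lem cosets}), so some element of $Cx$ has a centralizer of finite index (Lemma \ref{lem sep}). By our assumption this centralizer contains $C$. Hence $C$ is central and $U/C$ is abelian (Proposition \ref{prop central}).

The main saving comes from the initial reduction, which removes the need to study the structure of the FC-center. No theory of FC-groups is used, nor are the theorems of Schur and Shunkov. A second saving is Lemma \ref{lem cosets}(2), where one inclusion between products of double cosets replaces the computation with three involutions in Belyaev's argument (see \cite[Lemma 2.3]{HP}).

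The tools themselves are classical. Lemma \ref{lem cosets} is the polar decomposition followed by Gelfand's trick \cite{G}. Lemma \ref{lem sep}, which we prove in a few lines, is a case of P.~M.~Neumann's separation lemma \cite{N2}, a form of B.~H.~Neumann's covering lemma \cite{N1}. The idea of using it to find an element with finitely many conjugates in each coset of $C$ is Belyaev's (see \cite[Fact 2.2 and Lemma 2.3]{HP}). Commuting double cosets were recently used by Monod \cite[Theorem A.2]{M} to show that the FC-center of a discrete Gelfand pair has finite index.

The Feit--Thompson theorem \cite{FT}, which says that finite groups of odd order are solvable, is used once, in the last line. It cannot be avoided, because Theorem \ref{thm main} implies it: given a finite group $H$ of odd order, take $U=H\times\mathbb{Z}/3\mathbb{Z}$, with $\nu$ centralizing the first factor and inverting the second.

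\section{Notation and preliminary results}

\begin{notation}\label{not}
\begin{enumerate}
\item
From now on $U$ is a uniquely $2$-divisible group and $\nu$ is an automorphism of $U$ such that $\nu^2=id$ and $C:=C_U(\nu)$ is finite. We allow $\nu=id$.

\item
For $g\in U$ put $g^*:=(g^{-1})^\nu$. Then $(gh)^*=h^*g^*$ and $g^{**}=g$, and $g\in C$ if and only if $g^*g=1$.

\item
We write $x^g:=g^{-1}xg$, and likewise $X^g:=g^{-1}Xg$ for a subset $X$.
\end{enumerate}
\end{notation}

\begin{lemma}\label{lem cosets}
For all $g,x\in U$,
\begin{enumerate}
\item
$g^*\in CgC$;

\item
$(Cx)^g$ meets $CxC$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1):\quad
Let $s$ be the square root of $g^*g$. Then $(s^*)^2=(g^*g)^*=g^*g$, so $s^*=s$. The element $c:=gs^{-1}$ satisfies $c^*c=s^{-1}g^*gs^{-1}=1$, so $c\in C$. Hence $g^*=(cs)^*=sc^{-1}=c^{-1}gc^{-1}$.
\medskip

\noindent
(2):\quad
By (1),
\[
xg=(g^*x^*)^*\in Cg^*x^*C\subseteq CgCxC.
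\]
So $cxg\in gCxC$ for some $c\in C$, that is, $(cx)^g\in CxC$.
\end{proof}

\begin{lemma}\label{lem sep}
Let $X$ and $Y$ be finite subsets of a group $H$ such that $X^g$ meets $Y$ for every $g\in H$. Then some element of $X$ has only finitely many conjugates in $H$.
\end{lemma}
\begin{proof}
The hypothesis forces $X\ne\emptyset$. We use induction on $|X|$, for all $Y$ at once. Pick $x\in X$; we may assume that $x$ has infinitely many conjugates. For each conjugate of $x$ lying in $Y$, choose an element of $H$ which conjugates it out of $Y$. Let $E$ be the finite set consisting of these elements and $1$.

Given $g\in H$, there is then $e\in E$ with $x^{ge}\notin Y$, so $(X\smallsetminus\{x\})^{ge}$ meets $Y$. Thus $(X\smallsetminus\{x\})^g$ meets the finite set $\bigcup_{e\in E}eYe^{-1}$ for every $g\in H$, and the induction hypothesis applies.
\end{proof}

\section{The proof of Theorem \ref{thm main}}

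\begin{prop}\label{prop central}
If $C$ lies in every subgroup of finite index of $U$, then $U'\le C\le Z(U)$.
\end{prop}
\begin{proof}
Let $x\in U$. By Lemma \ref{lem cosets}(2) and Lemma \ref{lem sep}, with $X=Cx$ and $Y=CxC$, there is $c\in C$ such that $C_U(cx)$ has finite index. By hypothesis $C\le C_U(cx)$, that is, $cx\in C_U(C)$. This shows that
\[
U=C\,C_U(C).
\]
In particular $C_U(C)$ has finite index, so it contains $C$ and therefore equals $U$. Thus $C\le Z(U)$. By Lemma \ref{lem cosets}(1), the automorphism of $U/C$ induced by $\nu$ inverts every element, so $U/C$ is abelian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Choose a subgroup $N$ of finite index in $U$ with $|N\cap C|$ as small as possible. Replacing $N$ by the intersection of the finitely many $U$-conjugates of $N\cap N^\nu$, we may assume that $N$ is normal and $\nu$-invariant. By minimality, $C_N(\nu)=N\cap C$ lies in every subgroup of finite index of $N$.

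On the finite group $U/N$ squaring is surjective, hence injective. So $U/N$ has odd order, and $u^2\in N$ implies $u\in N$. In particular $N$ is uniquely $2$-divisible. Proposition \ref{prop central}, applied to $N$ and the restriction of $\nu$, now gives $N'\le Z(N)$, which proves the first assertion. Finally $U/N$ is solvable by the Feit--Thompson theorem, and therefore so is $U$.
\end{proof}

\end{document}
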